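# A short proof of Miyazaki's levelness criterion for Hibi rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyazaki characterized level Hibi rings by inequalities on zigzag sequences in the underlying poset, and determined the degrees of the generators of the canonical module. We prove both results in about a page, starting from the classical monomial basis of the canonical module. The hard direction of the criterion reduces to one explicit formula and the choice of an element of least degree.

## 1. The theorem

Let $P$ be a finite poset with least element $x_0$, and let $P^+=P\cup\{\infty\}$, where $\infty$ is a new greatest element. For $u\le v$ in $P^+$, let $d(u,v)=\operatorname{rank}[u,v]$ be the length of a longest chain from $u$ to $v$. Put $r=d(x_0,\infty)$.

An *ideal* means a nonempty down-closed subset $I$ of $P$. Its indicator function on $P^+$ is written $1_I$. For $\nu\colon P^+\to\mathbb Z$ with $\nu(\infty)=0$, put $T^\nu=\prod_{x\in P}T_x^{\nu(x)}$ and $\deg T^\nu=\deg\nu=\nu(x_0)$. The *Hibi ring* over a field $K$ is

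$$R=K[\,T^{1_I} : I\text{ an ideal}\,].$$

This is the ring $\mathcal R_K(H)$ of [M17] when $P$ is the poset of join-irreducibles, including the minimum, of a finite distributive lattice $H$.

We use one classical fact, which is also the starting point of [M17].

> **Fact** (Hibi [Hi], using Hochster [Ho] and Stanley [S]). The ring $R$ is Cohen–Macaulay, with canonical module $\omega=\bigoplus_{\nu\in\mathcal T}KT^\nu$, where
> $$\mathcal T=\{\nu\colon P^+\to\mathbb Z \ :\ \nu(\infty)=0,\ \ u<v\Rightarrow\nu(u)>\nu(v)\}.$$

The ring is *level* if all minimal homogeneous generators of $\omega$ have the same degree.

An *N-sequence* (Miyazaki's "sequence with condition N") is a possibly empty sequence $\sigma=(y_1,x_1,\dots,y_t,x_t)$ in $P$ such that $x_1\ne x_0$ if $t\geq 1$,

$$x_0<y_1>x_1<\cdots<y_t>x_t<y_{t+1}:=\infty,$$

and $x_j\not\le y_i$ whenever $1\le i<j\le t$. Put

$$r(\sigma)=\sum_{i=0}^t d(x_i,y_{i+1})-\sum_{i=1}^t d(x_i,y_i).$$

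The empty sequence has value $r$. The elements $x_1,\dots,x_t$ are necessarily distinct, so there are finitely many N-sequences. Let $r_{\max}$ be the largest value of $r(\sigma)$.

> **Theorem** (Miyazaki [M17, Theorems 3.9 and 3.12, Corollary 3.5]).
>
> **(a)** $R$ is level if and only if $r(\sigma)\le r$ for every N-sequence $\sigma$.
>
> **(b)** The degrees of the minimal generators of $\omega$ are exactly $r,r+1,\dots,r_{\max}$.

Part (a) is the main theorem of [M17], and (b) is its sharp form. That paper's subsequent application to rings of type 2 is not treated here.

## 2. Previous work and what is new

Hibi [Hi] showed that $R$ is Gorenstein exactly when $P$ is pure. Miyazaki [M07] gave a sufficient condition for levelness. Ene, Herzog, Hibi and Saeedi Madani [EHHS] gave a necessary one. The full theorem is due to [M17].

Later, Haase, Kohl and Tsuchiya [HKT] gave a different criterion, in terms of negative cycles in weighted digraphs. Page [P] and Miyazaki [M20] adapted the zigzag method to the anticanonical module and to divisorial powers of $\omega$. I cite these later works from memory and could not search the literature. The simplest complete proof of the Theorem that I know of is the one in [M17].

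The hard direction is to produce a generator of large degree from an N-sequence. Miyazaki takes a sequence attaining $r_{\max}$ and builds a function from its alternating partial sums. Two exchange arguments show that this function drops by exactly the rank across all $2t+1$ intervals of the zigzag. A separate lemma then certifies that it is a generator.

**The new point is that only the $t$ intervals $[x_i,y_i]$ need to be controlled.** Condition N places them in different layers of $P$, and the layers can be moved far apart, so the constraints do not interact. This works for every N-sequence. It needs no maximizing sequence, no exchange argument and no zigzag certificate of minimality. Step 1 below thereby replaces Lemma 3.2, Definition 3.6 and Lemmas 3.7–3.8 of [M17].

The following ideas are borrowed.

- Prescribing tight inequalities and passing to a divisor is a standard device for monomial modules. As I recall, it also appears in [HKT].
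- Step 2 uses the reachability idea of [M17, Lemma 3.3], familiar from augmenting paths. One shortest walk replaces the inductive construction and case analysis there.
- Step 3 uses the truncation of [M17, Lemma 3.11]. We verify it directly, whereas the original verification needs both directions of the zigzag description of generators.

No result of these papers is assumed.

## 3. The proof

Concatenating chains gives

$$d(u,v)+d(v,w)\le d(u,w)\qquad(u\le v\le w).\tag{1}$$

Define the *slack* of $\nu$ on a pair $u\le v$ by

$$s_\nu(u,v)=\nu(u)-\nu(v)-d(u,v).$$

An integer function with $\nu(\infty)=0$ lies in $\mathcal T$ exactly when all its slacks are nonnegative. A pair is *tight* if its slack is zero.

Call $\nu\in\mathcal T$ a *generator* if $\nu-1_I\notin\mathcal T$ for every ideal $I$. Since the $T^{1_I}$ generate the homogeneous maximal ideal of $R$, the corresponding monomials $T^\nu$ minimally generate $\omega$.

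A pair $u<v$ *leaves* $I$ if $u\in I$ and $v\notin I$. Subtracting $1_I$ lowers the slack of these pairs by one and changes no other slack. Hence, for $\nu\in\mathcal T$,

$$\nu-1_I\in\mathcal T\iff\text{no tight pair of }\nu\text{ leaves }I,\tag{2}$$

and in that case tight pairs stay tight.

The function $\rho(z)=d(z,\infty)$ lies in $\mathcal T$ by (1), and every $\nu\in\mathcal T$ satisfies $\nu\ge\rho$ pointwise. So the least degree of a generator is $r$.

For every $\nu\in\mathcal T$ and every N-sequence $\sigma$, telescoping gives

$$\deg\nu-r(\sigma)=\sum_{i=0}^t s_\nu(x_i,y_{i+1})-\sum_{i=1}^t s_\nu(x_i,y_i).\tag{3}$$

Step 1 chooses $\nu$ to make the second sum vanish. Step 2 chooses $\sigma$ to make the first sum vanish.

### Step 1. For every N-sequence $\sigma$, some generator has degree at least $r(\sigma)$.

For $z\in P^+$, let $k(z)$ be the least $k\in\{1,\dots,t+1\}$ with $z\le y_k$. The function $k$ is order-preserving, and condition N gives $k(x_i)=k(y_i)=i$ for $1\le i\le t$. For a large integer $M$, put

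$$f(z)=d(z,y_{k(z)})+M\,(t+1-k(z)).$$

Let $u\le v$. If $k(u)=k(v)$, then $s_f(u,v)\ge0$ by (1). If $k(u)<k(v)$, then $s_f(u,v)\ge0$ because $M$ is large. Also $f(\infty)=0$ and $f(x_i)-f(y_i)=d(x_i,y_i)$. So $f\in\mathcal T$, and all the pairs $(x_i,y_i)$ are tight for $f$.

Among the elements of $\mathcal T$ for which these $t$ pairs are tight, choose $\nu$ of least degree. It is a generator, since any $\nu-1_I\in\mathcal T$ would keep the pairs tight and have smaller degree. The second sum in (3) vanishes, so $\deg\nu\ge r(\sigma)$.

### Step 2. Every generator $\nu$ has degree at most $r(\sigma)$ for some N-sequence $\sigma$.

Walk in $P^+$ from $x_0$, allowing two kinds of move: down to any smaller element, or up along a tight pair. The set of reachable elements is down-closed, and no tight pair leaves it. It therefore contains $\infty$, since otherwise (2) would show that $\nu$ is not a generator.

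Take a walk from $x_0$ to $\infty$ with the fewest moves. Its vertices are distinct, and its first and last moves go up. Two consecutive down moves could be merged. So could two consecutive up moves $u<v<w$, since (1) gives

$$0\le s_\nu(u,w)\le s_\nu(u,v)+s_\nu(v,w)=0.$$

Thus the walk has the form $x_0<y_1>x_1<\cdots<y_t>x_t<\infty$. If $x_j\le y_i$ with $1\le i<j\le t$, moving directly from $y_i$ to $x_j$ would shorten it. Its interior vertices therefore form an N-sequence $\sigma$. The first sum in (3) vanishes, so $\deg\nu\le r(\sigma)$.

By Steps 1 and 2, the greatest degree of a generator is $r_{\max}$. The least is $r$. **This proves (a).**

### Step 3. If a generator $\nu$ has degree greater than $r$, some generator has degree $\deg\nu-1$.

Put $\mu=\max(\nu-1,\rho)$, pointwise. The inequalities $g(u)\ge g(v)+d(u,v)$ hold for $g=\nu-1$ and for $g=\rho$, hence for their maximum. Also $\mu(\infty)=0$. So $\mu\in\mathcal T$, and $\deg\mu=\deg\nu-1$.

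Suppose $\mu-1_I\in\mathcal T$ for some ideal $I$. Then $\mu-1_I\ge\rho$, which forces $\mu=\nu-1$ on $I$. Since $\mu\ge\nu-1$ everywhere, each pair $u<v$ leaving $I$ satisfies

$$s_\nu(u,v)\ge s_\mu(u,v)>0.$$

By (2), $\nu-1_I\in\mathcal T$, a contradiction. So $\mu$ is a generator.

Descending from degree $r_{\max}$ to degree $r$ **proves (b).** ∎

## 4. Two remarks

**An example of Step 1.** Let $P$ consist of the chains $x_0<a<b<y$ and $x_0<x<c<e$, with the extra relation $x<y$. Then $r=4$, while $\sigma=(y,x)$ has $r(\sigma)=3-1+3=5$. With $M=4$, the values of $f$ on $(x_0,a,b,y,x,c,e)$ are $(7,6,5,4,5,2,1)$. Subtracting the indicator of $\{z:z\le y\}$ twice gives the generator $(5,4,3,2,3,2,1)$, of degree $5$.

**The same proof allows arbitrary weights.** Give each cover relation $u\lessdot v$ of $P^+$ an integer weight $c(u,v)$. Let $d(u,v)$ be the greatest total weight of a saturated chain from $u$ to $v$. Replace $\omega$ by the $R$-module spanned by the Laurent monomials $T^\nu$ with $\nu(\infty)=0$ and $\nu(u)-\nu(v)\ge c(u,v)$ on all covers.

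These exponents are again exactly those with nonnegative slacks. Beyond that, Section 3 uses only (1), the integrality of $d$, and $d(u,u)=0$. So (b) holds verbatim for this module, with $r$ and $r_{\max}$ computed from the new $d$. Constant weights give the divisorial powers of $\omega$ studied in [P] and [M20].
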